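\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\E}{{\sf E}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\rho(F_n,\Phi)}
\newcommand{\pf}{\smallskip P r o o f. }

\title{A proof of the Korolev--Shevtsova form of the\\
Berry--Esseen inequality without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\centerline{\bf Abstract.}
\smallskip

We give a new proof of the inequalities
$$
\ud\le\frac{0.335789(\beta_3+0.425)}{\sqrt n},\qquad
\ud\le\frac{0.3051(\beta_3+1)}{\sqrt n}
$$
for normalized sums of independent identically distributed random
variables. The known proofs rest on a machine search over $n$, the
Lyapunov fraction and two smoothing parameters. Here the
characteristic function of a summand is compared with the cosine, and
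the smoothing parameters are fixed in advance. Convexity then reduces
both inequalities to 36 values of one closed-form expression, each
needed to four decimals.
}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed, with
$$
\E X=0,\qquad \E X^2=1,\qquad \beta_3=\E|X|^3<\infty.\eqno(1)
$$
Write $F_n$ for the distribution function of
$(X_1+\ldots+X_n)/\sqrt n$, $\Phi$ for the standard normal one, and
$\ud=\sup_x|F_n(x)-\Phi(x)|$. The least constant in the Berry--Esseen
inequality $\ud\le C_0\beta_3/\sqrt n$ is at least $0.4097\ldots$
(Esseen, 1956).

The bound $C_0\le0.4785$ was obtained in (Tyurin, 2009). The two
inequalities of the abstract appeared in (Korolev and Shevtsova, 2009).
The first contains Tyurin's bound, and the second gives the constant
$0.3051$ for Poisson random sums. The constants were later lowered a
little, to $C_0\le0.4748$ (Shevtsova, 2011) and $C_0\le0.4690$
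(Shevtsova, 2013). Recently Esseen's value was shown to be valid for
$n\ge2\lceil\exp(10^{17})\rceil$ (He and Cheng, 2026), by an argument
which takes the last of these bounds as an input.

The proofs in (Korolev and Shevtsova, 2009) and (Shevtsova, 2011)
follow one scheme. Estimates coming from the zero bias transformation
are inserted into the smoothing inequality of H.~Prawitz. The resulting
integrals are minimized by machine over two parameters, for each point
of a grid of Lyapunov fractions and each $n$ below a threshold, which
reaches 600 in the 2009 paper. Large $n$ need further majorants, and
small Lyapunov fractions need a second algorithm. These computations
are too long to be printed.

Our proof uses neither the zero bias transformation nor an asymptotic
theorem, and it involves no search and no numerical quadrature. It has
three steps.

(i) The difference between the characteristic function of $X$ and the
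cosine lies in an ellipse whose size is proportional to
$\alpha=\E|X^3-X|$. This gives a polynomial estimate at low
frequencies.

(ii) Integration gives a bound $Ab+B\alpha$ for $\sqrt n\,\ud$, where
$b=\E|X^3+X|$. For a given $\beta_3$, the moments $b$ and $\alpha$
cannot both be maximal. This removes $\alpha$ from the problem.

(iii) The remaining expression has a majorant which is convex in $1/b$
on each of two intervals. So only three values of $1/b$ have to be
examined.

The smoothing inequality (lemma 1) and the estimate of the modulus
(lemma 3) are due to Prawitz and are shared with the earlier proofs.
The idea of a comparison with the symmetric two-point law is taken from
(Mattner and Shevtsova, 2019). Moment inequalities which set the
lattice span against the skewness go back to (Esseen, 1956) and were
developed in (Shevtsova, 2012). Lemma 2 is a simple relative of these.

\section{The basic results}

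\subsection{Formulations and discussion}

{\sc Theorem 1.} {\it Under conditions $(1)$, for every $n\ge1$,}
$$
\ud\le\frac{0.335789(\beta_3+0.425)}{\sqrt n}.
$$

{\sc Theorem 2.} {\it Under conditions $(1)$, for every $n\ge1$,}
$$
\ud\le\frac{0.3051(\beta_3+1)}{\sqrt n}.
$$

{\sc Remark 1.} Some arithmetic remains: the table in lemma 7 and the
extrema of several explicit functions of one variable. A pocket
calculator and tables of $\Phi$ and of the exponential integral suffice
to repeat it. The later, slightly smaller constants are not claimed
here.

\smallskip

{\sc Remark 2.} Besides lemma 1, we quote two bounds which dispose of
marginal cases. The first, $\ud\le0.541$, follows from Cantelli's
inequality (Bhattacharya and Ranga Rao, 1976). The second is
$\rho(F_1,\Phi)\le0.3704\beta_3$ (Bentkus and Kir\v{s}a, 1989).

\subsection{Proofs of basic results}

\subsubsection{Auxiliary statements}

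Put
$$
b=\beta_3+\E|X|,\quad \alpha=\E|X^3-X|,\quad \delta=1/b,\quad
r=\alpha/b,\quad \lambda=n\delta^2 .
$$
Then $2\le b\le\beta_3+1$, so that $0<\delta\le1/2$. The variable of
integration will be $u>0$, and we abbreviate
$$
\tau=\delta u,\quad f=\E e^{i\tau X},\quad c=\cos\tau,\quad
\gamma=e^{-\tau^2/2},\quad g=\gamma^n=e^{-\lambda u^2/2}.
$$

{\sc Lemma 1} (Prawitz, 1972). {\it If a distribution function $F$ has
the characteristic function $\varphi$, then for all $x$ and $T>0$
$$
F(x+0)\le\frac12+{\rm v.p.}\int_{-T}^{T}e^{-isx}K(s/T)\varphi(s)\,\frac{ds}T,
$$
where $K(s)=\frac12(1-|s|)+\frac i2\big[(1-|s|)\cot\pi s+
\pi^{-1}{\rm sign}\,s\big]$.}

\smallskip

Take $T=2\pi\sqrt\lambda$, substitute $s=u\sqrt\lambda$ and subtract the
inversion formula for $\Phi$. This gives
$$
F_n(x)-\Phi(x)\le\frac1\pi\int_0^\infty|mf^n-g|\,\frac{du}u,\eqno(2)
$$
where $m=-iuK(u/2\pi)$ for $u<2\pi$ and $m=0$ otherwise. Our bound for
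the right-hand side will depend only on $n,b,\alpha$. It therefore
applies to $-X$ as well, and so bounds $\ud$.

We record the properties of $m$. Let $x=u/2$, $y=x(1-x/\pi)$,
$v=2\pi-u$, and
$$
Q=\frac1x-\cot x=\frac x3+\frac{x^3}{45}+\frac{2x^5}{945}+\ldots,\qquad
\sigma(u)=\sqrt{1+Q^2}.
$$
The series has positive coefficients. By the definition of $K$,
$$
m=1-y(Q+i),\qquad |m-1|=y\sigma(u),\qquad |m|/u=v\sigma(v)/(4\pi).
$$
On $[0,4]$ we have $\sigma(v)\le\bar\sigma(v)=1+v^2/72+v^4/1500$. Indeed,
this is true at $v=4$, and the only positive coefficient in the power
series of $\bar\sigma^2-\sigma^2$ is the lowest one, that of $v^4$. For
$u\le2.4$ we obtain
$$
\frac{|m-1|}u\le\frac12-\frac u{4\pi}+\frac{u^2}{144},\qquad
|m|\le1.0256.\eqno(3)
$$
The second bound holds because
$|m|^2\le(1-y(x/3+x^3/45))^2+y^2$, and the maximum of this polynomial
on $[0,1.2]$, attained near $x=0.76$, is less than $1.0518$.

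\smallskip

{\sc Lemma 2.} {\it We have $r^2\le1-4\delta^2$ and
$\alpha\le b-1.5+3.1(\beta_3+1-b)$.}

\pf By the Cauchy--Schwarz inequality,
$$
\alpha^2\le\E|X|(|X|-1)^2\cdot\E|X|(|X|+1)^2=(b-2)(b+2).
$$
The second claim follows by taking expectations, at $x=|X|$, in
$$
|x^3-x|+2.1x\le x^3+0.22x^2+1.38 .
$$
For $x\ge1$ this is a quadratic inequality with negative discriminant.
For $0\le x\le1$ it says that $3.1x-0.22x^2-2x^3\le1.38$, and the maximum
of the left-hand side is $1.377\ldots$ \hfill$\square$

\smallskip

Let $C(y)=\cos y-1+y^2/2$ and $S(y)=y-\sin y$. The maximum of $C(y)/y^3$
over $y>0$ is $\varkappa=0.0991619\ldots$, attained at
$\theta_0=3.9958956\ldots$ Define
$$
\chi(u)=u^2/2-\varkappa u^3\quad(0\le u\le\theta_0),\qquad
\chi(u)=1-\cos u\quad(\theta_0\le u\le2\pi).
$$

{\sc Lemma 3} (cf. Prawitz, 1973). {\it If $u\le2\pi$, then
$|f|^2\le1-2\delta^2\chi(u)$.}

\pf Let $\omega(y)=\chi(y)/y^2$ on $[0,2\pi]$ and $\omega(y)=0$ beyond.
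Then $\omega$ is continuously differentiable and
$y^2\omega(y)\le1-\cos y$. It is linear on $[0,\theta_0]$, and on
$[\theta_0,2\pi]$ we have $y^4\omega''=(y^2-6)\cos y-4y\sin y+6>0$. (Up to
$3\pi/2$ the first two terms exceed $-11$ and $12$; afterwards both are
non-negative.) So $\omega$ is convex and non-increasing.

For $D=|X_1-X_2|$ we have $\E D^2=2$ and
$\E D^3\le\E D^2(|X_1|+|X_2|)=2b$. Jensen's inequality with the weight
$D^2/2$ yields
$$
1-|f|^2=\E(1-\cos\tau D)\ge\tau^2\E D^2\omega(\tau D)
\ge2\tau^2\omega(\tau b)=2\delta^2\chi(u).\eqno\square
$$

Lemma 3 will be used for $u>2.4$. The next two lemmas treat $u\le2.4$,
where $\tau\le1.2$.

\smallskip

{\sc Lemma 4.} {\it Let $u\le2.4$, $z=f-c$ and $\eta=\alpha\tau^3/6$. Then}
$$
|\Re z|\le0.6\eta,\qquad (\Im z)^2+1.6(\Re z)^2\le\eta^2 .
$$

\pf By (1),
$$
\Re z=\E[C(\tau X)-X^2C(\tau)],\qquad \Im z=-\E[S(\tau X)-XS(\tau)].
$$
Let $p(y)$ be either $S(y)/y=1-(\sin y)/y$ or
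$C(y)/y^2=\frac12-2y^{-2}\sin^2(y/2)$. For $y>0$ the difference
$p(y)-p(\tau)$ has the sign of $y-\tau$. Moreover, $p(y)/y^2$ decreases.
For $S$ this is the classical inequality $3\sin y\le y(2+\cos y)$, and
for $C$ it then follows from $C'=S$.

Hence, for $x>0$, the number $p(\tau)$ lies between $p(\tau x)$ and
$x^{-2}p(\tau x)$, so that $|p(\tau x)-p(\tau)|\le|1-x^{-2}|\,p(\tau x)$.
With $\bar C=6C/y^3$ and $\bar S=6S/y^3$ this gives
$$
|\Re z|\le\frac{\tau^3}6\,\E|X^3-X|\,\bar C(\tau|X|),\qquad
|\Im z|\le\frac{\tau^3}6\,\E|X^3-X|\,\bar S(\tau|X|).
$$
Now $\bar C\le6\varkappa<0.6$. Since an ellipse is convex, it remains to
show that $\bar S^2+1.6\bar C^2\le1$. For $y\ge4$ this is clear from
$\bar S\le6(y+1)/y^3<1/2$. For $y\le4$ the Taylor bounds
$\bar S\le1-y^2/20+y^4/840$ and $\bar C\le(y/4)(1-y^2/30+y^4/1680)$ give
$$
\bar S^2+1.6\bar C^2\le1-\frac{y^4}{560}+\frac{y^6}{9000}
-\frac{y^8}{392000}+\frac{y^{10}}{28224000}\le1.\eqno\square
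$$

{\sc Lemma 5.} {\it Let $u\le2.4$, $w=\lambda u^3/6$ and
$Z=n\eta/\gamma=rw/\gamma$. Then
$$
|mf^n-g|\le g\big(|m-1|+2.7\delta^6w^3+1.0256R\big),
$$
where $R=Z+0.22Z^3+\frac1{474}Z^3e^{0.6Z}\,{\bf1}(Z>7.8)$.}

\pf In view of (3), it suffices to prove that
$$
|mc^n-g|\le g(|m-1|+2.7\delta^6w^3),\qquad |f^n-c^n|\le gR.\eqno(4)
$$

{\it The first inequality.} Write $c^n=g(1-\theta)$. Since
$$
0\le1-\frac c\gamma=\int_0^\tau e^{s^2/2}(\sin s-s\cos s)\,ds
\le\int_0^\tau\frac{s^3}3e^{s^2/2}ds\le0.137\tau^4,
$$
we have $0\le\theta\le0.137n\tau^4=0.822\delta^2uw$. In the notation
preceding (3),
$$
\nu=2\,\Re\overline m(m-1)=y^2+y\big[y(1+2Q^2)-2Q\big]\ge y^2,
$$
because $x/3\le Q\le0.38x$ and $(1-x/\pi)(1+2x^2/9)\ge0.8$ for $x\le1.2$.
By the inequality of arithmetic and geometric means,
$$
|m(1-\theta)-1|^2=|m-1|^2-\nu\theta+|m|^2\theta^2
\le|m-1|^2+\frac{|m|^4\theta^3}{4\nu}.
$$
As $|m-1|\ge y\ge0.309u$, the square root of the right-hand side exceeds
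$|m-1|$ by at most $|m|^4\theta^3/(8y^3)\le2.7\delta^6w^3$.

{\it The second inequality.} We may assume $\eta>0$. Lemma 2 gives
$\alpha^2\tau^2\le5.76-4\tau^2$. Taylor's formula then shows that
$$
\gamma^2-c^2\ge\frac{\tau^4}{36}(6-4.4\tau^2+1.38\tau^4-0.3\tau^6)
\ge\frac{\tau^4}{36}(5.76-4\tau^2)\ge\eta^2 .
$$
Put $\xi=|\Re z|/\eta\le0.6$. For $0\le s\le1$ we get
$$
|c+sz|\le\sqrt{c^2+\eta^2}+s\xi\eta\le\gamma e^{s\xi Z/n}.\eqno(5)
$$
In particular, $|f^n-c^n|\le g(e^{0.6Z}+1)$, which settles the case
$Z>7.8$. It also settles $2.5\le Z\le7.8$, because
$\ln(Z-1+0.22Z^3)-0.6Z$ is concave there and positive at both ends.

Let $Z\le2.5$. Put $a=\xi Z\le1.5$, $h(a)=(e^a-1)/a$ and
$q=(1-0.6\xi^2)^{-1/2}$. Lemma 4 says that $|z|\le\eta/q$, so by (5)
$$
|f^n-c^n|\le n|z|\int_0^1|c+sz|^{n-1}ds\le gZh(a)/q .
$$
The case $\xi=0$ is clear. Otherwise we need
$h(a)\le q(1+0.22a^2/\xi^2)$.

If $a\le0.6$, then $h(a)\le1+a/2+a^2/5$. The resulting quadratic
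inequality in $a$ has negative discriminant, since with $d=q-1$
$$
d\Big(\frac{0.22q}{\xi^2}-\frac15\Big)=\frac{0.132q^3}{q+1}-\frac d5
\ge0.066-0.035d+0.1155d^2>\frac1{16}.
$$
If $0.6\le a\le1.5$, then $q(1+0.22a^2/\xi^2)$ decreases in $\xi\le0.6$
and is therefore at least $1.129+0.69a^2$. This polynomial exceeds $h$
in value and in slope at $a=0.6$, and its second derivative exceeds
$h''(1.5)<1.1$. \hfill$\square$

\smallskip

The low frequencies can now be integrated explicitly. Put
$t=2.4\sqrt\lambda$. Let $P_k$ be the value at $t^2$ of the chi-square
distribution function with $k$ degrees of freedom:
$$
P_1=2\Phi(t)-1,\quad P_2=1-e^{-t^2/2},\quad
P_{k+2}=P_k-\frac{2t^k\Phi'(t)}{k!!}\quad(k\mbox{ odd}).
$$
With $E_1(x)=\int_x^\infty e^{-s}ds/s$, define
\begin{gather*}
G=0.1995P_1-\frac{0.0253P_2}{\sqrt\lambda}+\frac{0.0028P_3}\lambda
+\frac{\sqrt\lambda}{2\pi}E_1(t^2/2),\\
L_1=0.0682P_3,\quad L_2=\frac{0.0356P_5}\lambda,\quad
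L_3=\begin{cases}0.0438P_9/\lambda,&t\le4.3,\\
0.054/\lambda,&t>4.3,\end{cases}\\
H=\frac{\sqrt\lambda}{4\pi^2}\int_{2.4}^{2\pi}
v\bar\sigma(v)\big(1-2\delta^2\chi(u)\big)^{n/2}du\qquad(v=2\pi-u).
\end{gather*}

{\sc Lemma 6.} {\it We have $\sqrt n\,\ud\le Ab+B\alpha$, where
$$
A=G+H+12\delta^6L_3,\qquad
B=L_1+(e^{2.88\delta^2}-1)L_2+(1-4\delta^2)e^{8.64\delta^2}L_3 .
$$
Moreover, $B\le0.108$, and $B\le0.092$ if $\delta\le0.2$.}

\pf Multiply (2) by $\sqrt\lambda=\sqrt n/b$. For $u>2.4$ use
$|mf^n-g|\le|m||f|^n+g$ and lemma 3. This produces $H$ and the last term
of $G$. For $u\le2.4$ use lemma 5, estimate (3) and
$$
Z\le rw\Big(1+(e^{2.88\delta^2}-1)\frac{u^2}{5.76}\Big),\qquad
Z^3\le r(1-4\delta^2)e^{8.64\delta^2}w^3 .
$$
These two bounds come from the convexity of the exponential and from
lemma 2. Integration against $\sqrt\lambda\,g\,du/(\pi u)$ over $[0,2.4]$
turns $|m-1|$ into at most the first three terms of $G$. It turns
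$$
1.0256w,\qquad1.0256wu^2/5.76,\qquad1.0256\cdot0.22w^3
$$
into at most $L_1$, $L_2$ and $0.0438P_9/\lambda$, respectively. Note also
that $2.7<12\cdot1.0256\cdot0.22$.

Consider the last term of $R$. As $\sqrt{1-4\delta^2}\,e^{2.88\delta^2}<1.04$,
we have $Z\le0.416\lambda u^2\le0.416t^2$, so this term vanishes for
$t\le4.3$. For $t>4.3$ use $ge^{0.6Z}\le e^{-\lambda u^2/4}$ and integrate
over $[0,\infty)$. The term is then covered by $L_3$, because
$0.0438\,(1+2^{9/2}/(474\cdot0.22))<0.054$. This proves the first claim.

The ratios $P_5/t^2$ and $P_9/t^2$ are unimodal, with maxima below
$0.117$ and $0.066$ (near $t^2=5.2$ and $t^2=11.2$). Hence
$L_1\le0.0682$, $L_2\le0.024$ and $L_3\le0.017$. With these values
inserted, $B$ increases up to $\delta^2=0.176\ldots$, where it is less
than $0.108$, and then decreases. At $\delta=0.2$ it is less than
$0.092$. \hfill$\square$

\smallskip

By lemma 2, the decisive value of $\alpha$ is $b-1.5$. We compare the
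corresponding bound with the concave function
$$
M(\delta)=\min\{0.3051,\ 0.335789(1-0.575\delta)\}.
$$

{\sc Lemma 7.} {\it If $n\ge2$ and $t\ge1.18$, then
$A+(1-1.5\delta)B\le M(\delta)$.}

\pf For $0<\delta\le1/2$,
\begin{gather*}
(1-1.5\delta)(e^{2.88\delta^2}-1)\le0.59\delta,\\
(1-1.5\delta)(1-4\delta^2)e^{8.64\delta^2}+12\delta^6\le1-0.74\delta .
\end{gather*}
(The best coefficients are $0.585\ldots$ and $0.749\ldots$, attained near
$\delta=0.40$ and $\delta=0.29$.) Thus $A+(1-1.5\delta)B\le G+H+L$, where
$$
L=(1-1.5\delta)L_1+0.59\delta L_2+(1-0.74\delta)L_3 .
$$

Divide the range of $v$ in $H$ at the points $\pi/3$, $\pi/2$, $2\pi/3$.
The following integrals over the four parts are elementary.
$$
\begin{array}{c|cccc}
\mbox{interval containing }\chi&[0,0.5]&[0.5,1]&[1,1.5]&[1.5,1.89]\\ \hline
\int v\bar\sigma\,dv&0.55263&0.70388&1.01292&6.44061\\
\int\chi\,v\bar\sigma\,dv&0.14289&0.53620&1.28563&11.2635
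\end{array}
$$

{\it The case $t>4.3$.} Use $(1-2\delta^2\chi)^{n/2}\le e^{-\lambda\chi}$.
For $v\le2\pi/3$ substitute $s=1-\cos v$. The function
$v\bar\sigma(v)/\sin v$ is a power series in $s$ with positive
coefficients, so comparison at $s=0$ and $s=1.5$ bounds it by $1+1.1s$.
Therefore
$$
H\le\frac{\lambda^{-1/2}+1.1\lambda^{-3/2}}{4\pi^2}
+0.1632\sqrt\lambda\,e^{-1.5\lambda}.
$$
Since $\lambda>3.21$ and $P_2>0.9999$, this gives $G+H\le0.2077$. Also
$L_2\le0.0111$ and $L_3\le0.0169$. Hence
$G+H+L\le0.2928-0.108\delta\le M(\delta)$.

\smallskip

{\it The case $1.18\le t\le4.3$.} As $n\ge2$, the function
$$
(1-2\delta^2s)^{n/2}=e^{-\lambda\Lambda_\delta(s)},\qquad
\Lambda_\delta(s)=-\frac{\ln(1-2\delta^2s)}{2\delta^2}\ge s,
$$
is convex in $s$. Replace it by its chords on the four intervals above.
The listed integrals give
$H\le\sqrt\lambda\sum_jW_je^{-\lambda\Lambda_\delta(s_j)}$, where
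$$
\begin{array}{c|ccccc}
s_j&0&0.5&1&1.5&1.89\\ \hline
W_j&0.0068&0.0158&0.0212&0.0729&0.1041\\
s_j^*&0&0.57&1.35&2.46&3.65
\end{array}
$$
The last row serves to simplify the exponents. Let $s_j(\delta)$ equal
$s_j$ for $\delta\le0.27$ and then grow linearly to $s_j^*$ at
$\delta=0.5$. We claim that $\Lambda_\delta(s_j)\ge s_j(\delta)$.
Indeed, $\Lambda_\delta(s)$ is convex in $\delta$, so
$(\Lambda_\delta(s_j)-s_j)/(\delta-0.27)$ has a single minimum on
$(0.27,0.5]$ for each $s_j>0$. These minima lie near
$\delta=0.47$, $0.43$, $0.40$, $0.38$ and exceed $0.32$, $1.55$, $4.18$,
$7.66$, respectively. They therefore exceed $(s_j^*-s_j)/0.23$.

It remains to bound
$$
\Psi(t,\delta)=G+L+\sqrt\lambda\sum_jW_je^{-\lambda s_j(\delta)}.
$$
For fixed $t$ this function is convex in $\delta$ on $[0,0.27]$ and on
$[0.27,0.5]$, while $M$ is concave. So it suffices to show that
$$
\Psi(t,0)\le0.305,\qquad\Psi(t,0.27)\le0.283,\qquad
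\Psi(t,0.5)\le0.239.\eqno(6)
$$
Substitution gives the following upper bounds.
$$
\begin{array}{c|ccc||c|ccc}
t&\delta=0&0.27&0.5&t&\delta=0&0.27&0.5\\ \hline
1.18&0.2552&0.2488&0.2262&2.4&0.3036&0.2811&0.2359\\
1.4&0.2724&0.2630&0.2324&2.6&0.3039&0.2797&0.2360\\
1.6&0.2840&0.2718&0.2349&2.8&0.3032&0.2776&0.2360\\
1.8&0.2925&0.2774&0.2358&3.1&0.3008&0.2737&0.2357\\
2.0&0.2982&0.2804&0.2360&3.6&0.2953&0.2670&0.2345\\
2.2&0.3018&0.2815&0.2359&4.3&0.2886&0.2601&0.2322
\end{array}
$$
For example, at $t=2.6$ we have, to five decimals, $G=0.17867$,
$L_1=0.06275$, $L_2=0.02308$ and $L_3=0.01261$. The last term of $\Psi$ is
$0.04984$ for $\delta\le0.27$ and $0.02680$ for $\delta=0.5$.

Let $t_1<t_2$ be adjacent points of the table, let $\lambda_1,\lambda_2$
correspond to them, and put $\ell=\ln(t_2/t_1)<0.18$. By its
construction from integrals, $\Psi$ is a positive mixture of functions
$\psi(\lambda)=\lambda^pe^{-\lambda s}$ with
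$p\in\{\frac12,\frac32,\frac72\}$. The terms with $L_1$ and $L_2$ have
$p=\frac32$ and contribute at most $0.0682$. The term with $L_3$ has
$p=\frac72$ and contributes at most $0.017$.

If $\lambda=(1-\mu)\lambda_1+\mu\lambda_2$ with $0\le\mu\le1$, then
$\lambda\le e^{\ell^2/2}\lambda_1^{1-\mu}\lambda_2^\mu$. This is Hoeffding's
bound $\E e^{Y}\le e^{\E Y+d^2/8}$ for a variable $Y$ confined to an
interval of length $d=2\ell$. Consequently
$$
\psi(\lambda)\le e^{p\ell^2/2}\psi(\lambda_1)^{1-\mu}\psi(\lambda_2)^\mu
\le e^{p\ell^2/2}\big[(1-\mu)\psi(\lambda_1)+\mu\psi(\lambda_2)\big].
$$
So on $[t_1,t_2]$ the function $\Psi$ exceeds the larger of its two end
values by at most
$$
0.304(e^{\ell^2/4}-1)+0.0682(e^{3\ell^2/4}-e^{\ell^2/4})
+0.017(e^{7\ell^2/4}-e^{\ell^2/4})\le0.14\ell^2 .
$$
Adding this to the entries of the table gives (6). \hfill$\square$

\subsubsection{Proof of theorem 1}

For $n=1$ the theorem follows from the Bentkus--Kir\v{s}a bound if
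$\beta_3\le4$, and is trivial otherwise. For $n\ge2$ we claim that
$$
\sqrt n\,\ud\le bM(\delta)+3.1B(\beta_3+1-b).\eqno(7)
$$
If $t\ge1.18$, this follows from lemmas 6, 2 and 7. If $t<1.18$, then
$2\delta^2\le\lambda<0.242$, so $\delta<0.35$ and $M(\delta)>0.268$. In that
case $\sqrt n\,\ud\le0.541b\sqrt\lambda<0.267b$, and (7) holds again.

Now $bM(\delta)\le0.335789(b-0.575)$ and $3.1B<0.335789$. Since
$b\le\beta_3+1$, the right-hand side of (7) is at most
$0.335789(\beta_3+0.425)$. \hfill$\square$

\subsubsection{Proof of theorem 2}

For $\beta_3\le5$ the assertion follows from theorem 1. Let $\beta_3>5$.
Then the case $n=1$ is trivial, and $\delta<0.2$, so that $3.1B<0.3051$
by lemma 6. Since $M(\delta)\le0.3051$, the right-hand side of (7) is at
most $0.3051(\beta_3+1)$. \hfill$\square$

\bigskip
\small
\centerline{R E F E R E N C E S}

\begin{enumerate}

\item V. Bentkus and K. Kir\v{s}a. Estimates of the proximity of a
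distribution to the normal law. -- {\it Lithuanian Math. J.}, 1989,
Vol.~29, No.~4, p.~321--332.

\item R. N. Bhattacharya and R. Ranga Rao. {\it Normal Approximation and
Asymptotic Expansions}. Wiley, New York, 1976.

\item C.-G. Esseen. A moment inequality with an application to the
central limit theorem. -- {\it Skand. Aktuarietidskr.}, 1956, Vol.~39,
p.~160--170.

\item H. He and G. Cheng. The Berry--Esseen constant conjecture is
eventually true. -- arXiv:2609.06358, 2026.

\item V. Korolev and I. Shevtsova. An improvement of the Berry--Esseen
inequality with applications to Poisson and mixed Poisson random sums.
-- arXiv:0912.2795, 2009.

\item L. Mattner and I. Shevtsova. An optimal Berry--Esseen type theorem
for integrals of smooth functions. -- {\it ALEA}, 2019, Vol.~16;
arXiv:1710.08503.

\item H. Prawitz. Limits for a distribution, if the characteristic
function is given in a finite domain. -- {\it Skand. Aktuarietidskr.},
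1972, p.~138--154.

\item H. Prawitz. Ungleichungen f\"ur den absoluten Betrag einer
charakteristischen Funktion. -- {\it Skand. Aktuarietidskr.}, 1973,
No.~1, p.~11--16.

\item I. Shevtsova. On the absolute constants in the Berry--Esseen type
inequalities for identically distributed summands. -- arXiv:1111.6554,
2011.

\item I. Shevtsova. Moment-type estimates with asymptotically optimal
structure for the accuracy of the normal approximation. -- {\it Ann.
Math. Inform.}, 2012, Vol.~39, p.~241--307.

\item I. G. Shevtsova. On the absolute constants in the Berry--Esseen
inequality and its structural and nonuniform improvements. --
{\it Inform. Primen.}, 2013, Vol.~7, No.~1, p.~124--125.

\item I. Tyurin. New estimates of the convergence rate in the Lyapunov
theorem. -- arXiv:0912.0726, 2009.

\end{enumerate}

\end{document}
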